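\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Co}{Co}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\MLR}{MLR}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Boundary Roughness by Shearing]
{Boundary Roughness for Droplets\\ in Bernoulli Percolation by Shearing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Condition supercritical bond percolation on the square lattice to contain an open dual circuit about the origin with area $l^2$ or more. Uzun and Alexander showed that the outermost such circuit typically has a point at distance at least of order $l^{1/3}(\log l)^{-2/3}$ from the boundary of its convex hull, and Hammond raised this to the sharp order $l^{1/3}(\log l)^{2/3}$. We give a short proof of the sharp lower bound. Its only input from percolation theory is the exponential tail of the subcritical cluster size. The proof finds a simple random walk in the droplet, by means of shears which preserve both probability and area exactly.
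\end{abstract}
\maketitle

\section{Introduction}

We study the outermost open dual circuit $\Gamma_0$ about the origin in supercritical planar Bernoulli percolation, given that it encloses area at least $l^2$. The enclosed region, or \emph{droplet}, is the percolation counterpart of a droplet of one phase inside the other in the low-temperature Ising model \cite{DKS}. On the scale $l$ it is close to a deterministic convex body, the Wulff shape (\cite{ACC}, \cite{Al}). Our concern is its \emph{maximum local roughness} $\MLR(\Gamma_0)$, which measures how far the circuit retreats into its own convex hull.

A stretch of boundary of length $m$ should fluctuate by about $m^{1/2}$, while the curvature of the droplet bends it by about $m^2/l$. The two effects balance at $m=l^{2/3}$, which predicts roughness $l^{1/3}$. Alexander \cite{Al} proved an upper bound with this exponent for an averaged form of the roughness. Uzun and Alexander \cite{UA} then proved that $\MLR(\Gamma_0)$ is at least of order $l^{1/3}(\log l)^{-2/3}$, with probability tending to 1. They combined the coarse graining of \cite{Al}, its fine lower bound on the probability of a droplet, the renewal theory of Campanino and Ioffe \cite{CI}, and an exchangeability argument. Later Hammond (\cite{Ha1}, \cite{Ha2}), working with self-avoiding circuits in subcritical random cluster models, identified the true order as $l^{1/3}(\log l)^{2/3}$. His lower bound comes from resampling the circuit in one sector after another. It draws on Ornstein--Zernike theory, on the upper bounds of \cite{Ha1}, and on the regeneration structure established in \cite{Ha3}. D'Alimonte and Panis \cite{DP} have carried that approach further for a directed random walk model.

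The proof below gives the sharp lower bound for Bernoulli percolation, and hence the theorem of \cite{UA}, without surface tension, coarse graining or renewal theory. A basic difficulty in modifying one arc of the circuit is that the area changes, so the modification interacts with the conditioning. We instead move the top and the bottom of the droplet together, by a vertical shear, and the area does not change at all.

Several ingredients are borrowed. Showing that two interchangeable patterns are abundant, and then re-choosing them at random, goes back to Kesten's work on self-avoiding walks \cite{Ke1}. It was used to prove fluctuation bounds in \cite{JOSTW} and \cite{DGHM}, and our orbits are analogs of the ``shells'' of \cite{DGHM}. Madras \cite{Ma} proved a pattern theorem for lattice clusters. Rearranging slabs of a configuration without changing its probability is central to \cite{UA}. Seeking one moderate deviation among many stretches on which the hull turns little is the plan of \cite{Ha2}. What is added here is a pair of patterns which span the entire height of the cluster, so that exchanging them is an area-preserving homeomorphism of the plane. Unlike Hammond's argument, ours relies on the independence of the bonds.

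\section{Definitions, Preliminaries and the Main Theorem}

Under $P$, the nearest neighbor bonds of $\mathbb Z^2$ are independently open with a fixed probability $p\in(1/2,1)$. A bond of the dual lattice $\mathbb Z^2+(1/2,1/2)$ is open when the bond it crosses is closed, which has probability $q=1-p<p$. We follow the conventions of \cite{UA}. A \emph{circuit} is a closed dual path which repeats no bond and does not cross itself, though it may touch itself. Its interior $\Int(\gamma)$ consists of the bounded components of $\mathbb R^2\setminus\gamma$, and $\gamma$ \emph{surrounds} the points of $\Int(\gamma)$. If some open circuit surrounds 0, then $\Gamma_0$ is the one for which $\gamma\cup\Int(\gamma)$ is maximal. Writing $\Co$ for convex hull, $\dist$ for Euclidean distance and $|\cdot|$ for area, let
\[
 \MLR(\gamma)=\sup_{z\in\gamma}\dist\big(z,\partial\Co(\gamma)\big),
 \qquad A=\big\{|\Int(\Gamma_0)|\ge l^2\big\}.
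\]
The positive constants $K_1,K_2,\dots$, as well as $M,\beta,\delta$ and $L$ below, depend on $p$ alone.

\begin{Theorem}\label{T:main}
Let $1/2<p<1$ and $0<\epsilon<1/3$. There is $\theta=\theta(p,\epsilon)>0$ such that for all large $l$,
\[
 P\Big(\MLR(\Gamma_0)\le\theta\, l^{1/3}(\log l)^{2/3}\ \Big|\ |\Int(\Gamma_0)|\ge l^2\Big)
 \le\exp\big(-l^{1/3-\epsilon}\big).
\]
\end{Theorem}

In particular $\MLR(\Gamma_0)\ge\theta l^{1/3}(\log l)^{-2/3}$ with conditional probability tending to 1, which is Theorem 2.1 of \cite{UA}.

Here is the idea. Turn the lattice through $45^\circ$, so that every bond has slope $\pm1$. A column in which the cluster of $\Gamma_0$ consists of parallel bonds acts as a hinge: the common slope can be reversed without changing the probability of the cluster or the area of the droplet. Hinges are abundant, because inserting one has bounded cost and only enlarges the droplet. Their slopes are independent fair signs, so the top of the droplet is a fixed function plus a simple random walk. Such a sum is unlikely to be nearly concave.

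We use one standard result. Since $q$ is below the critical probability $1/2$ \cite{Ke2}, for each dual site $z$ and all $j\ge1$,
\begin{equation}\label{E:decay}
 P(\text{the open dual cluster of $z$ has at least $j$ sites})\le K_1e^{-K_2j};
\end{equation}
see \cite{AN} or \cite[Theorem 6.75]{Gr}. In particular, almost surely only finitely many open circuits surround 0. So, up to a null set, $A$ is the event that some open circuit surrounding 0 encloses area at least $l^2$.

From now on we work in the coordinates $(x,y)=(z_1-z_2,z_1+z_2)$. This multiplies all lengths by $\sqrt2$, which affects only the value of $\theta$ in the theorem. The words site, bond, face and cluster will refer to the dual lattice. Thus the sites are the points of $\mathbb Z^2$ with $x+y$ odd, the bonds are segments with displacement $(1,\pm1)$, and 0 is the center of a face. The \emph{columns} are the strips $[i,i+1]\times\mathbb R$, $i\in\mathbb Z$. Each bond lies in exactly one column.

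\section{Clusters and Their Weights}

An \emph{animal} is a finite connected subgraph $C$ of the lattice, viewed as a subset of the plane. Let $N(C)$ be its number of sites. Its \emph{weight} $w(C)$ is the probability that $C$ is an open cluster, and the weight of a set of animals is the sum of their weights. Thus $w(C)$ has a factor $q$ for each bond of $C$ and a factor $p$ for each other bond touching $C$. Grouping the factors by column gives
\begin{equation}\label{E:product}
 w(C)=\prod_{i\in\mathbb Z}w_i(C),
\end{equation}
where $w_i(C)$ depends only on $C\cap([i,i+1]\times\mathbb R)$. This factor is unchanged when that piece of $C$ is moved by a lattice symmetry taking columns to columns.

It is convenient to describe droplets without tracing circuits. A \emph{patch} is a connected finite union of closed faces which contains 0. If a circuit $\gamma$ surrounds 0, then $\gamma\cup\Int(\gamma)$ is a patch with boundary contained in $\gamma$. Indeed, the winding number of $\gamma$ changes across each of its bonds, so each of them borders a face in $\Int(\gamma)$. Conversely, the sides of the faces of a patch $H$ form a connected plane graph without bridges. The walk around the unbounded face of that graph is a circuit $\gamma\subset\partial H$ with $H\subset\gamma\cup\Int(\gamma)$.

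For an animal $C$, let $D(C)$ be the union of all patches with boundary contained in $C$. If nonempty, it is the largest such patch. It then satisfies $0\in D(C)\subset\Co(C)$, and so
\begin{equation}\label{E:box}
 C\cup D(C)\subset[-N(C),N(C)]^2.
\end{equation}
Let $\mathcal A=\{C:|D(C)|\ge l^2\}$. By the preceding paragraph, $A$ occurs exactly when some animal in $\mathcal A$ has all its bonds open. In that case the cluster $C_0$ containing $\Gamma_0$ satisfies
\begin{equation}\label{E:droplet}
 C_0\in\mathcal A,\qquad D(C_0)=\Gamma_0\cup\Int(\Gamma_0),\qquad \partial D(C_0)\subset\Gamma_0 .
\end{equation}

\begin{Lemma}\label{L:weights}
There is $M\ge1$ such that for large $l$,
\[
 w\big(\{C\in\mathcal A:N(C)>Ml\}\big)\le e^{-l}P(A)
 \qquad\text{and}\qquad w(\mathcal A)\le2P(A).
\]
\end{Lemma}

\begin{proof}
By \eqref{E:decay} and \eqref{E:box}, the animals in $\mathcal A$ with $j$ sites have total weight at most $(2j+1)^2K_1e^{-K_2j}$. Opening the boundary of a lattice square about 0 shows that $P(A)\ge q^{4\lceil l\rceil}$. The first bound follows for large $M$. Since $N(C)\ge l/2$ on $\mathcal A$, we also get $P(A)\le w(\mathcal A)\le1/2$ for large $l$.

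Given that $C\in\mathcal A$ is a cluster, the bonds not touching $C$ keep their original law. So the conditional probability of a second cluster in $\mathcal A$ is at most $P(A)\le1/2$. The events ``$C$ is the only cluster in $\mathcal A$'' therefore have probability at least $w(C)/2$. They are disjoint subsets of $A$, which gives the second bound.
\end{proof}

Let $r(C)$ be the largest $x$-coordinate in $D(C)$, and let
\[
 \mathcal B=\big\{C\in\mathcal A:\ N(C)\le Ml,\ r(C)\ge l/(4M)\big\}.
\]
If $C\in\mathcal A$ and $N(C)\le Ml$, then $D(C)$ has height at most $2Ml$, hence width at least $l/(2M)$. So $C$ or its reflection in the $y$-axis belongs to $\mathcal B$.

\section{Abundance of Hinges}

\begin{Definition}
A column is a \emph{hinge} of $C$ if its intersection with $C$ is a nonempty union of parallel bonds (so it has no isolated sites). The common slope, $1$ or $-1$, is the \emph{slope} of the hinge.
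\end{Definition}

Let $R$ be the closed rectangle with corners $(0,0)$, $(1,-1)$, $(3,1)$, $(2,2)$. For a site $z$, the boundary of $z+R$ consists of six bonds and spans three columns. It meets the middle column in two bonds of slope 1.

Given $C\in\mathcal A$ and an integer $1\le i\le r(C)$, \emph{insertion at $i$} is the following operation. Keep $C\cap\{x\le i\}$, translate $C\cap\{x\ge i\}$ by $(3,1)$, and for each site $z$ of $C$ on the line $x=i$, join the two copies of $z$ by adding $z+\partial R$. The result is an animal $C'$ with three new columns, of which the middle one is a hinge (Figure \ref{F:hinge}). The contents of the old columns are at most translated.

\begin{figure}[ht]
\begin{tikzpicture}[scale=0.4]
\draw[dotted] (0,-2.5)--(0,8.5);
\foreach \y in {0,4,6} {\fill (0,\y) circle (5pt);}
\draw[thick] (-1,1)--(0,0)--(1,1) (-1,3)--(0,4)--(1,5)--(0,6)--(1,7);
\begin{scope}[xshift=7cm]
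\fill[gray!25] (1,-2.5) rectangle (2,8.5);
\foreach \y in {0,4,6} {\draw[thick] (0,\y)--++(1,-1)--++(2,2)--++(-1,1)--cycle;}
\draw[thick] (-1,1)--(0,0) (-1,3)--(0,4) (3,1)--(4,2) (3,5)--(4,6)--(3,7)--(4,8);
\end{scope}
\begin{scope}[xshift=17cm]
\fill[gray!25] (1,-2.5) rectangle (2,8.5);
\foreach \y in {0,4,6} {\draw[thick] (0,\y)--++(1,1)--++(2,-2)--++(-1,-1)--cycle;}
\draw[thick] (-1,1)--(0,0) (-1,3)--(0,4) (3,-1)--(4,0) (3,3)--(4,4)--(3,5)--(4,6);
\end{scope}
\end{tikzpicture}
\caption{Part of an animal near a vertical line; the result of insertion, with the new hinge shaded; and the result of reversing the slope of that hinge.}
\label{F:hinge}
\end{figure}

\begin{Lemma}\label{L:insert}
We have $C'\in\mathcal A$ and $r(C')\ge r(C)$. If $C$ has $k$ sites on the line $x=i$, then $w(C')\ge q^{24k}w(C)$.
\end{Lemma}

\begin{proof}
The new columns contain at most $6k$ sites of $C'$, hence at most $24k$ bonds touching $C'$. So the weight bound follows from \eqref{E:product}.

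Write $D=D(C)$ and $Z=D\cap\{x=i\}$, and stretch $D$ in the same way as $C$:
\[
 D'=\big(D\cap\{x\le i\}\big)\ \cup\ (Z+R)\ \cup\ \big((D\cap\{x\ge i\})+(3,1)\big).
\]
This is a finite union of solid polygons, it contains 0, and $|D'|\ge|D|$. It is connected, because $D$ is and the two copies of each point of $Z$ are joined by a translate of $R$.

We check that $\partial D'\subset C'$. Outside the strip $i\le x\le i+3$ this follows from $\partial D\subset C$. The set $Z$ is a finite union of disjoint vertical segments, possibly single points, whose endpoints are sites in $\partial D\subset C$. The sum of $R$ and such a segment is bounded above and below by parts of $z+\partial R$, with $z$ an endpoint. This deals with $i<x<i+3$. Finally, a point of $Z$ not in $C$ is interior to $D$, so both of its copies are interior to $D'$.

Thus $D'$ is a union of faces, and is a patch with boundary in $C'$. Hence $D(C')\supset D'$, which proves the first two claims.
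\end{proof}

Set
\[
 \beta=q^{192M^2},\qquad \delta=\frac{\beta}{512M},\qquad n=\lceil\delta l\rceil .
\]
Call $C\in\mathcal B$ \emph{flexible} if it has at least $3n$ hinges in the strip $0\le x\le r(C)$. Let $\mathcal F$ be the set of flexible animals.

\begin{Lemma}\label{L:many}
For large $l$ we have $w(\mathcal B\setminus\mathcal F)\le2^{-n}w(\mathcal A)$.
\end{Lemma}

\begin{proof}
Let $C\in\mathcal B\setminus\mathcal F$. Fewer than $l/(8M)$ vertical lines carry more than $8M^2$ sites of $C$. So at least $l/(8M)$ of the lines $x=1,\dots,r(C)$ carry at most $8M^2$ sites. Using $\binom tn\ge(t/n)^n$ and $n\le2\delta l$, the number of sets $I$ of $n$ such lines is at least
\[
 \Big(\frac{l}{8Mn}\Big)^n\ge\Big(\frac{32}{\beta}\Big)^n.
\]
Insert at each line of $I$, from right to left. By Lemma \ref{L:insert} this produces $C_I\in\mathcal A$ with $w(C_I)\ge\beta^nw(C)$.

Since $C$ is not flexible, the $n$ inserted hinges are among the first $4n$ hinges of $C_I$ in $\{x\ge0\}$. Once we know which they are, undoing the insertions recovers $C$ and $I$. Each animal therefore arises from at most $2^{4n}$ pairs $(C,I)$, and
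\[
 32^n\,w(\mathcal B\setminus\mathcal F)\le\sum_{(C,I)}w(C_I)\le16^n\,w(\mathcal A).\qedhere
\]
\end{proof}

\section{Independence of Slopes}

Let $C\in\mathcal F$. List its first $3n$ hinges in $\{x\ge0\}$ from left to right as $[x_k,x_k+1]\times\mathbb R$, $0\le k<3n$, and let $s_k$ be their slopes. For $\sigma\in\{-1,1\}^{3n}$, let $f_\sigma$ be the continuous function which vanishes at 0, has slope $\sigma_k-s_k$ on $[x_k,x_k+1]$, and has slope 0 elsewhere. Define
\[
 T_\sigma(x,y)=(x,y+f_\sigma(x)),\qquad C^\sigma=T_\sigma(C).
\]
We call $\{C^\sigma:\sigma\in\{-1,1\}^{3n}\}$ the \emph{orbit} of $C$.

\begin{Lemma}\label{L:orbit}
The orbits partition $\mathcal F$, and each consists of $2^{3n}$ animals of equal weight. Moreover $D(C^\sigma)=T_\sigma(D(C))$.
\end{Lemma}

\begin{proof}
At integers, $f_\sigma$ takes even values. In a hinge with $\sigma_k\ne s_k$, the map $T_\sigma$ turns the parallel bonds of $C$ into bonds of the opposite slope with the same spacing. The same set results from reflecting them in the midline of the column and translating vertically by the odd integer $f_\sigma(x_k)-s_k$, and this is a lattice symmetry. In every other column $T_\sigma$ is a lattice translation. Hence $C^\sigma$ is an animal with the same hinges and the same number of sites as $C$, the listed hinges now having slopes $\sigma_k$. By \eqref{E:product}, $w(C^\sigma)=w(C)$.

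The map $T_\sigma$ is a piecewise linear homeomorphism of the plane fixing 0. So it matches the patches with boundary in $C$ to those with boundary in $C^\sigma$, and $D(C^\sigma)=T_\sigma(D(C))$. It also preserves area and $x$-coordinates, so $C^\sigma\in\mathcal F$. Finally $(C^\sigma)^\tau=C^\tau$ for all $\tau$, and $C^s=C$, so the orbits form a partition.
\end{proof}

\section{Staying Near the Convex Hull}

Let $d=\theta l^{1/3}(\log l)^{2/3}$, with $\theta$ to be chosen in Lemma \ref{L:rare}. Call $C\in\mathcal A$ \emph{smooth} if every point of $\partial D(C)$ is within distance $d$ of $\partial\Co(D(C))$.

For $C\in\mathcal F$ and $0\le x\le r=r(C)$, let $u(x)$ and $v(x)$ be the largest and smallest $y$ with $(x,y)\in D(C)$. Define $U(x)$ and $V(x)$ in the same way from $\Co(D(C))$. Then $U$ is concave, $V$ is convex, and both take values in $[-Ml,Ml]$. Since $n\ge\delta l$, both are Lipschitz on $[n/2,r-n/2]$ with constant $L=4M/\delta$. We first express smoothness in terms of vertical distances.

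\begin{Lemma}\label{L:vertical}
Let $K_3=2L+4$. For large $l$, every smooth $C\in\mathcal F$ satisfies
\[
 0\le U-u\le K_3d\quad\text{and}\quad0\le v-V\le K_3d\qquad\text{on }[n,r-n].
\]
\end{Lemma}

\begin{proof}
Write $D=D(C)$, and let $G$ be the set of points of $\Co(D)$ at distance more than $d$ from $\partial\Co(D)$. The convex polygon $\Co(D)$ has perimeter at most $8Ml$, so $|\Co(D)\setminus G|\le8Mld<l^2$. Thus $G$ meets $D$. But $G$ is convex and, by smoothness, misses $\partial D$. Hence $G\subset D$.

Let $x\in[n,r-n]$. If $U(x)-V(x)\le K_3d$ there is nothing to prove. Otherwise consider the points $(x,U(x)-(L+2)d)$ and $(x,V(x)+(L+2)d)$. Since $d\le n/2$, the Lipschitz bound shows that the closed axis-parallel squares of side $2d$ centered at these points lie in the interior of $\Co(D)$. So both points are in $G$, and therefore in $D$.
\end{proof}

\begin{Lemma}\label{L:rare}
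There is $\theta=\theta(p,\epsilon)>0$ such that for large $l$, the proportion of smooth animals in every orbit is at most $\exp(-2l^{1/3-\epsilon})$.
\end{Lemma}

\begin{proof}
We may assume that the orbit has a smooth member $C$, to which $x_k,u,v,U,V$ will refer. By Lemma \ref{L:orbit}, the top and bottom of $D(C^\sigma)$ are
\begin{equation}\label{E:topbottom}
 u^\sigma=u+f_\sigma,\qquad v^\sigma=v+f_\sigma .
\end{equation}
Let $B=\lceil(l/d)^{1/2}\rceil$ and $m=\lfloor n/(2B)\rfloor$. For $0\le j<B$ put
\[
 a_j=x_{n+2jm},\qquad b_j=x_{n+(2j+1)m},\qquad c_j=x_{n+(2j+2)m}.
\]
These points lie in $[n,r-n]$, because $k\le x_k\le r-(3n-k)$. Write $b_j=\lambda_ja_j+(1-\lambda_j)c_j$, where $0<\lambda_j<1$. The height of a function $\varphi$ above its chord at $b_j$ is
\[
 \Delta_j\varphi=\lambda_j\big(\varphi(b_j)-\varphi(a_j)\big)-(1-\lambda_j)\big(\varphi(c_j)-\varphi(b_j)\big).
\]

We first select blocks on which the hull of $D(C)$ bends little. The function $W=U-V$ is concave, so with $W'$ its right derivative,
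\[
 0\le\Delta_jW\le(c_j-a_j)\big(W'(a_j)-W'(c_j)\big).
\]
Summed over $j$, the first factors total at most $Ml$ and the second at most $4L$. By the Cauchy--Schwarz inequality, $\sum_j(\Delta_jW)^{1/2}\le(4MLl)^{1/2}$. Hence there is a set $J$ of at least $B/2$ indices, determined by $C$, such that
\[
 \Delta_jW\le16MLl/B^2\le16MLd\qquad\text{for }j\in J.
\]
By Lemma \ref{L:vertical}, $\Delta_j(u-v)\le(16ML+2K_3)d$ for $j\in J$.

Suppose now that $C^\sigma$ is smooth. The top of its hull is concave and the bottom is convex, so Lemma \ref{L:vertical} gives $\Delta_ju^\sigma\ge-K_3d$ and $\Delta_jv^\sigma\le K_3d$. But $u^\sigma=(u-v)+v^\sigma$ by \eqref{E:topbottom}. Therefore
\begin{equation}\label{E:window}
 -K_3d\le\Delta_ju^\sigma\le(16ML+3K_3)d\qquad\text{for all }j\in J.
\end{equation}
This window has length $2h$, where $h=K_4d$ and $K_4=8ML+2K_3$.

It remains to bound the probability of \eqref{E:window} under the uniform law $Q$ of $\sigma$. Let $S_j$ and $S_j'$ be the sums of the $\sigma_k$ over the $m$ hinges in $[a_j,b_j]$ and the $m$ hinges in $[b_j,c_j]$, respectively. By \eqref{E:topbottom}, $\Delta_ju^\sigma$ differs by a constant from
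\[
 X_j=\lambda_jS_j-(1-\lambda_j)S_j' .
\]
The $X_j$ are independent and symmetric, and
\[
 Q(X_j>h)\ge Q(S_j>h,\ S_j'<-h)=\rho^2,\qquad\text{where }\rho=Q(S_0>h).
\]
Any interval of length $2h$ misses $(h,\infty)$ or $(-\infty,-h)$. So \eqref{E:window} has probability at most $(1-\rho^2)^{B/2}\le\exp(-\rho^2B/2)$.

By Stirling's formula, $Q(S_0=k)\ge K_5m^{-1/2}e^{-k^2/m}$ for $0\le k\le m/2$ with $k\equiv m\pmod 2$. For large $l$ we have $m\ge\delta(ld)^{1/2}/3$, and thus $h=o(m)$. Summing over $h<k\le h+m^{1/2}$ gives $\rho\ge K_6e^{-2h^2/m}$. Also
\[
 4h^2/m\le K_7d^{3/2}l^{-1/2}=K_7\theta^{3/2}\log l,\qquad K_7=12K_4^2/\delta .
\]
Choose $\theta$ so that $K_7\theta^{3/2}=\epsilon/2$. Then for large $l$,
\[
 \tfrac12\rho^2B\ge\tfrac12K_6^2\,l^{-\epsilon/2}\,\theta^{-1/2}l^{1/3}(\log l)^{-1/3}\ge2l^{1/3-\epsilon}.\qedhere
\]
\end{proof}

\section{Assembling the Estimates}

\begin{proof}[Proof of Theorem \ref{T:main}]
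Take $\theta$ from Lemma \ref{L:rare}, and let $\mathcal S$ be the set of smooth animals. If $A$ occurs and $\MLR(\Gamma_0)\le d$, then $C_0\in\mathcal S$ by \eqref{E:droplet}. Reflection in the $y$-axis preserves weight and smoothness. So Lemma \ref{L:weights} and the remark following it give
\[
 P\big(A\cap\{\MLR(\Gamma_0)\le d\}\big)\le w(\mathcal S)\le e^{-l}P(A)+2w(\mathcal S\cap\mathcal B).
\]
By Lemmas \ref{L:many}, \ref{L:orbit} and \ref{L:rare},
\[
 w(\mathcal S\cap\mathcal B)\le w(\mathcal B\setminus\mathcal F)+w(\mathcal S\cap\mathcal F)
 \le\big(2^{-n}+\exp(-2l^{1/3-\epsilon})\big)\,w(\mathcal A).
\]
Since $w(\mathcal A)\le2P(A)$ and $n\ge\delta l$, we conclude that
\[
 P\big(\MLR(\Gamma_0)\le d\ \big|\ A\big)\le e^{-l}+4\cdot2^{-\delta l}+4\exp(-2l^{1/3-\epsilon}),
\]
which is at most $\exp(-l^{1/3-\epsilon})$ for large $l$.
\end{proof}

\end{document}
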